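\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{The exponent of the regularity lemma for bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every graph of VC-dimension $d$ has a small partition in which all but an $\eps$-fraction of the pairs of parts have density within $\eps$ of $0$ or $1$. Fox, Pach and Suk showed that $O(\eps^{-2d-1})$ parts suffice, and that about $\eps^{-d/4}$ parts may be needed. We prove that $\eps^{-2d+O(\log d)}$ parts may be needed, so the factor $2$ in their exponent is correct. However, the exponent itself can be lowered: for $k$-uniform hypergraphs with shatter function $O(m^d)$, where $d>1$, already $O(\eps^{-2d+1/k})$ parts suffice. We also show that under this hypothesis the exponent $2d-1/k$ is best possible, for every $k$ and every integer $d$.
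\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma requires a tower-type number of parts in general~\cite{Gowers}. For graphs of bounded VC-dimension polynomially many parts are enough, and the regular pairs can be taken to be nearly complete or nearly empty~\cite{AFN,LS,FPS}. The degree of this polynomial has been known only up to a constant factor. In this article we determine it, exactly in terms of the shatter function and asymptotically in terms of the VC-dimension.

\subsection{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and take logarithms to base $2$. A \emph{$k$-graph} is a $k$-uniform hypergraph, where $k\ge2$. Let $H$ be a $k$-graph on a set $V$ of $n$ vertices. Define $f_H:V^k\to\{0,1\}$ by letting $f_H(v_1,\dots,v_k)=1$ exactly when $\{v_1,\dots,v_k\}$ is an edge. The \emph{measure} of a subset of $V^k$ is its size divided by $n^k$, and $\rho(H)$ denotes the average of $f_H$.

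Let $\PP$ be a partition of $V$, and let $P(v)$ be the part containing $v$. We identify a tuple $(P_1,\dots,P_k)$ of parts, not necessarily distinct, with the product $P_1\times\dots\times P_k$. Its \emph{density} is the average of $f_H$ over this product. The tuple is \emph{$\eps$-homogeneous} if its density is less than $\eps$ or more than $1-\eps$. The partition is \emph{$(\eps,\eta)$-homogeneous} if the tuples that are not $\eps$-homogeneous have total measure at most $\eta$. When $\eta=\eps$ we simply call the partition \emph{$\eps$-homogeneous}, and this property is preserved when $\eps$ increases. In an \emph{equipartition} the sizes of the parts differ by at most one. Note that if $\PP$ is $\eps$-homogeneous and $\eps\le1/2$, then
\begin{equation}\label{eq:heavy}
\text{the tuples of density at least $\eps$ have total measure at most }\eps+2\rho(H).
\end{equation}

The \emph{link} $\lk(v)$ is the family of $(k-1)$-sets that form an edge with $v$. The \emph{trace} of $v$ on a family $\cS$ of $(k-1)$-sets is $\lk(v)\cap\cS$, and $\cS$ is \emph{shattered} if each of its subfamilies is a trace. The \emph{shatter function} $\pi_H(m)$ is the largest number of different traces on a family of at most $m$ sets. The \emph{VC-dimension} is the largest size of a shattered family. For graphs these are the usual parameters of the system of neighborhoods; for $k\ge3$ the last one is often called the dual VC-dimension. By the Sauer--Shelah lemma, VC-dimension at most $d$ implies $\pi_H(m)=O(m^d)$.

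We shall use Chernoff's inequality, and the following standard bounds. If $Y$ is a sum of independent indicator variables with $\Ex Y\le\mu$, and $B\geq 1$, then
\begin{equation}\label{eq:tail}
\Pr[Y\ge w]\le\mu^w\quad\text{for integers } w\ge1,\qquad\qquad
\Pr[Y\ge y]\le B^{-y}\quad\text{for } y\ge3B\mu .
\end{equation}

\subsection{The number of parts}

Alon, Fischer and Newman~\cite{AFN} found homogeneous partitions with $(d/\eps)^{O(d)}$ parts for bipartite graphs of VC-dimension $d$. Lov\'asz and Szegedy~\cite{LS} obtained $\eps^{-O(d^2)}$ parts for all graphs of VC-dimension $d$. Fox, Pach and Suk~\cite{FPS} improved this to an equipartition with $O(\eps^{-2d-1})$ parts, in every uniformity. They also constructed graphs that need of order $\eps^{-d/4}$ parts. Their lemma is the version in current use; see for example~\cite{GSW,CJ}.

The factor $2$ comes from Markov's inequality. One approximates the graph by a stepfunction with error $\eps^2$, in order that the error be below $\eps$ on all but an $\eps$-fraction of the pairs. This looks wasteful, as a graph of density $\eps^2$ needs no partitioning at all. Our first theorem shows that the factor cannot be avoided.

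\begin{theorem}\label{thm:VC}
There is an absolute constant $c$ such that for every integer $d\ge2$ and every sufficiently small $\eps>0$, there are arbitrarily large graphs of VC-dimension at most $d$ in which every $\eps$-homogeneous partition has at least $\eps^{-(2d-c\log d)}$ parts.
\end{theorem}

Nevertheless, the exponent can be brought below $2d$, even for equipartitions.

\begin{theorem}\label{thm:upper}
For every integer $k\ge2$ and all reals $d>1$ and $C>0$ there is $C'$ with the following property. Let $H$ be a $k$-graph on $n$ vertices with $\pi_H(m)\le Cm^d$ for all $m\geq 1$, and let $0<\eps,\eta<1/2$. Then for every integer $K$ with
$$C'\eps^{1/k}(\eps\eta)^{-d}\le K\le n,$$
the $k$-graph $H$ has an $(\eps,\eta)$-homogeneous equipartition into $K$ parts.
\end{theorem}

The partition into singletons is always homogeneous. Hence every such $H$ has an $\eps$-homogeneous equipartition into $O(\eps^{-(2d-1/k)})$ parts. Our last theorem shows that this exponent is exact.

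\begin{theorem}\label{thm:lower}
For all integers $k\ge2$ and $d\ge1$ and every $\gamma>0$ there is $C$ with the following property. For every sufficiently small $\eps>0$ there are arbitrarily large $k$-graphs $H$, with $\pi_H(m)\le Cm^d$ for all $m\geq 1$, in which every $\eps$-homogeneous partition has at least $\eps^{-(2d-1/k-\gamma)}$ parts.
\end{theorem}

The proofs resemble two arguments in the work of Hatami and Norine~\cite{HN} on the entropy of random-free graphons. For their lower bound they stack layers of increasing resolution, so that for every sample size some layer looks random. We stack sparse random layers, so that for every small partition some layer is seen at just the resolution that destroys homogeneity. For their upper bound they pass to a stepfunction whose error is too small to be noticed, and then count exactly in the stepfunction. The proof of Theorem~\ref{thm:upper} has a similar shape, and the count uses the spanning paths of Chazelle and Welzl~\cite{CW}. Layers built on a chain of nested partitions go back to Gowers~\cite{Gowers}.

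\begin{remark}
In~\cite{FPS} one counts tuples of distinct parts in an equipartition with at least $8/\eps$ parts. Passing between that convention and ours changes $\eps$ by a factor that depends only on $k$, so it does not affect the exponents. The lower bounds above do not assume that the parts have equal sizes.
\end{remark}

\section{Proof of Theorem~\ref{thm:VC}}

Both of our constructions are built on a set $X=[B]^L\times[s]$. The integer $s$ is arbitrary, and only serves to make the examples large. For $0\le l\le L$, an \emph{$l$-cluster} is a maximal subset of $X$ whose elements agree in their first $l$ digits. Let $c_l(v)$ be the $l$-cluster containing $v$. Given a partition $\PP$ of a set $V\supseteq X$, define
$$\mu_l(v)=\frac{|P(v)\cap c_l(v)|}{|P(v)|}\qquad(v\in X).$$
When $V=X$, the average of $\log(1/\mu_l(v))$ is the conditional entropy of the $l$-cluster of a random vertex given its part. This entropy grows slowly with $l$, and it becomes large if there are few parts. We need a pointwise form of this fact.

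\begin{lemma}\label{lem:level}
Let $J\geq 1$ and $B\ge4L$, and suppose that $\PP$ has at most $B^L/(4J)$ parts. Then at least half of the vertices $v\in X$ satisfy
$$\mu_L(v)\le1/J\qquad\text{and}\qquad\mu_l(v)\ge\mu_{l-1}(v)/B^2\quad\text{for all }l\in[L].$$
\end{lemma}

\begin{proof}
A part $P$ has at most $J$ intersections of size greater than $|P|/J$ with $L$-clusters, and each has at most $|X|/B^L$ vertices. So at most $|X|/4$ vertices violate the first condition.

The intersection of a part with an $(l-1)$-cluster is split into at most $B$ pieces by the $l$-clusters. The pieces of relative size less than $B^{-2}$ make up at most a $1/B$ fraction of it. So at most $L|X|/B\le|X|/4$ vertices violate the second condition.
\end{proof}

Fix an integer $r\ge6$. In the rest of this section $B$ tends to infinity, and implicit constants may depend on $r$ unless we say otherwise. Set
$$\eps=B^{-r},\qquad q=B^{r-1},\qquad p=B^{5-2r},\qquad J=B^{r-3},\qquad l_0=2r-2,\qquad L=r(2r-5).$$
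Note that $B^L=p^{-r}$ and $q^4p^3\le1/B$.

We define a random graph $G$ whose vertex set $V$ is a union of $O(1)$ blocks of equal size. The first block is $X$. For each $l_0<l\le L$ there is a block $Y_l$, divided into equal \emph{classes} indexed by $[q]^4$. Each class of $Y_l$ is joined completely to each $l$-cluster with probability $p$, independently. Let $Y$ be the union of the blocks $Y_l$.

A \emph{coordinate} is one of the four projections $Y_l\to[q]$, or one of the two maps $X\to[q]$ given by the first $r-1$ digits and by the next $r-1$ digits. For every coordinate $\chi$ there is a block $F_\chi$, divided into $q$ equal classes. Its $z$-th class is joined completely to $\chi^{-1}(z)$. Let $F$ be the union of these blocks. There are no other edges.

We have $q^4p^2=B^6$, and $B^lp\ge B^4$ for $l>l_0$. Hence by Chernoff's inequality the following hold with probability $1-o(1)$, for all $l_0<l\le L$.
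\begin{itemize}
\item[(G1)] Every $l$-cluster is joined to a fraction between $p/2$ and $2p$ of $Y_l$. Any two distinct $l$-clusters are both joined to at most a $2p^2$ fraction of $Y_l$.
\item[(G2)] Every vertex of $Y_l$ is adjacent to at most a $2p$ fraction of $X$.
\end{itemize}
In particular $\rho(G)=O(1/q)$.

\begin{lemma}\label{lem:dim}
With probability $1-o(1)$ the VC-dimension of $G$ is at most $r+O(\log r)$, where the implicit constant is absolute.
\end{lemma}

\begin{proof}
It suffices to bound the shattered subsets of $F$, $Y$ and $X$ separately. A shattered set does not contain two vertices of one class or of one $L$-cluster. Every vertex is joined to at most four classes of $F$, so a shattered subset of $F$ has at most four elements.

Fix $r+1$ classes of $Y$, and let $l$ be least such that one of them lies in $Y_l$. Call an $l$-cluster \emph{full} if it contains a vertex joined to all these classes. Different $l$-clusters are full independently, and the expected number of full clusters is at most $B^Lp^{r+1}=p$. There are at most $(Lq^4)^{r+1}\le p^{-3(r+1)}$ choices of the classes. By~\eqref{eq:tail}, with probability $1-o(1)$ no choice has more than $3r+3$ full clusters.

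Now let $T\subseteq Y$ be shattered, with $|T|=u+r+1$. Order $T$ by the indices of its blocks, let $T'$ consist of its last $r+1$ elements, and let $l$ be the least index in $T'$. Exactly $2^u$ traces on $T$ contain $T'$. At most four of them come from $F$. Every other one comes from a vertex in a full $l$-cluster, and is determined by that cluster, since all elements of $T\setminus T'$ have index at most $l$. Therefore $2^u\le3r+7$.

Finally fix $t$, depending only on $r$, and a set $T$ of vertices from $t$ different $L$-clusters. The expected number of classes of $Y_l$ joined to four or more of the $l$-clusters meeting $T$ is at most $q^4t^4p^4\le p$. There are at most $p^{-rt}$ choices of the $L$-clusters. By~\eqref{eq:tail}, with probability $1-o(1)$ there are at most $rt$ such classes, for every $T$ and $l$. The other classes of $Y_l$ have at most $(t+1)^3$ traces on $T$. So the total number of traces on $T$ is at most
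$$L\big((t+1)^3+rt\big)+2t+1.$$
As $L\le2r^2$, this is less than $2^t$ for a suitable $t=O(\log r)$.
\end{proof}

Fix $G$ satisfying (G1), (G2) and Lemma~\ref{lem:dim}, and let $\PP$ be an $\eps$-homogeneous partition of $G$. A vertex $v\in Y$ is \emph{pure} if at least half of $P(v)$ lies in the class of $v$. A vertex $v\in X$ is \emph{pure} if $\mu_{l_0}(v)\ge1/2$.

\begin{lemma}\label{lem:pure}
All but an $O(1/B)$ fraction of the vertices of $X$, and of each $Y_l$, are pure.
\end{lemma}

\begin{proof}
Choose $v,x\in V$ uniformly and independently, and then choose $v'\in P(v)$ uniformly. The probability that $vx$ is an edge and $v'x$ is not is at most $3\eps$. Indeed, the pairs of parts that are not $\eps$-homogeneous, those of density less than $\eps$, and those of density more than $1-\eps$ each contribute at most $\eps$.

Let $\chi$ be a coordinate on a block $W$. Condition on the event that $v\in W$, $x\in F_\chi$ and $vx$ is an edge. This event has probability $\Omega(1/q)$, and given it, $v$ is uniform in $W$. It follows that $v'\notin\chi^{-1}(\chi(v))$ with probability $O(\eps q)=O(1/B)$. The coordinates on $W$ together determine the class or the $l_0$-cluster of $v$, so Markov's inequality completes the proof.
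\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VC}]
We first show that $\PP$ has more than $B^L/(4J)$ parts. Suppose not. By Lemmas~\ref{lem:level} and~\ref{lem:pure}, at least a third of the vertices of $X$ are pure and satisfy the conclusion of Lemma~\ref{lem:level}. For such a vertex, the least $l$ with $\mu_l(v)\le1/J$ exceeds $l_0$, and $\mu_l(v)\ge1/(JB^2)=1/q$. Hence for some $l>l_0$ the set
$$U=\{v\in X:\ 1/q\le\mu_l(v)\le1/J\}$$
has size $\Omega(|V|)$.

Choose a part $P$ with probability $|P|/|V|$, and independently a uniform vertex $y\in Y_l$. Let $g$ be the number of neighbors of $y$ in $P\cap U$, divided by $|P|$. By (G1) we have $\Ex g=\Omega(p)$. By (G2) and Lemma~\ref{lem:pure}, the vertices $y$ that are not pure contribute only $O(p/B)$ to this expectation.

For a fixed $P$, the numbers $\nu_c=|P\cap U\cap c|/|P|$, indexed by the $l$-clusters $c$, are at most $1/J$ and have sum at most $1$. So (G1) gives
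$$\Ex_y\, g^2\le2p\sum_c\nu_c^2+2p^2\le4p/J.$$
By the Cauchy--Schwarz inequality,
$$\Pr[g>0\text{ and $y$ is pure}]=\Omega\!\left(\frac{p^2}{p/J}\right)=\Omega(B^{2-r}).$$
Whenever this event occurs, the class of $y$ is joined completely to at least a $1/q$ fraction of $P$. The pair $(P,P(y))$ then has density at least $1/(2q)\ge\eps$. Thus the pairs of density at least $\eps$ have measure $\Omega(B^{2-r})$. But by~\eqref{eq:heavy} their measure is $O(B^{1-r})$, a contradiction.

So $\PP$ has more than $B^{2r^2-6r+3}/4$ parts. For an arbitrary small $\eps$ take $B=\lfloor\eps^{-1/r}\rfloor$. Every $\eps$-homogeneous partition is then $B^{-r}$-homogeneous, and has at least $\eps^{-(2r-6)}$ parts. By Lemma~\ref{lem:dim} we may take $r=d-O(\log d)$ when $d$ is large. The remaining values of $d$ are covered by increasing $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

In this section implicit constants depend only on $k$, $d$ and $C$. We use the packing lemma of Haussler~\cite{Haussler}, in the form given in~\cite[Section 5.3]{Matousek}.

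\begin{lemma}[\cite{Haussler,Matousek}]\label{lem:packing}
Let $\mathcal F$ be a family of subsets of a finite set $\Omega$ that has at most $Cm^d$ traces on any $m\geq 1$ points, and let $0<\delta\le1$. If any two members of $\mathcal F$ differ in at least $\delta|\Omega|$ points, then $|\mathcal F|=O(\delta^{-d})$.
\end{lemma}

For vertices $u,v$ of $H$, let $\dist(u,v)$ be the probability that $f_H(u,x)\ne f_H(v,x)$ for a uniform $x\in V^{k-1}$. This is a pseudometric, and it is at most $|\lk(u)\triangle\lk(v)|/\binom n{k-1}$. Taking a maximal separated set in Lemma~\ref{lem:packing} shows that for every real $z\ge1$,
\begin{equation}\label{eq:cover}
V\text{ can be covered by at most $z$ balls of radius }O(z^{-1/d}).
\end{equation}
We draw two consequences. The first is an approximation by a stepfunction with equal steps.

\begin{lemma}\label{lem:step}
For every $N\le n$ there are an equipartition $A_1,\dots,A_N$ of $V$ and vertices $x_i\in A_i$ with the following property. The function $g:V^k\to\{0,1\}$ that equals $f_H(x_{i_1},\dots,x_{i_k})$ on $A_{i_1}\times\dots\times A_{i_k}$ differs from $f_H$ on a set of measure $O(N^{-1/d})$.
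\end{lemma}

\begin{proof}
Fix the sizes of the sets in advance, and choose $A_N,A_{N-1},\dots,A_1$ in turn. When $A_i$ is to be chosen, at least $i\lfloor n/N\rfloor\ge(i/2)\lceil n/N\rceil$ vertices remain. If $i\ge2$, then by~\eqref{eq:cover} some ball of radius $O(i^{-1/d})$ contains $\lceil n/N\rceil$ of them, and we choose $A_i$ inside it. Since $d>1$, the diameters of the sets sum to $O(N^{1-1/d})$.

Let $v_1,\dots,v_k$ be independent uniform vertices, and independently choose $v_j'$ uniformly from the set containing $v_j$. Each $v'_j$ is uniform in $V$. Changing one entry at a time gives
$$\Pr[f_H(v_1,\dots,v_k)\ne f_H(v_1',\dots,v_k')]\le k\,\Ex\dist(v_1,v_1')=O(N^{-1/d}).$$
Now choose the $x_i\in A_i$ uniformly and independently. The tuples with two entries in the same $A_i$ have measure $O(1/N)$. On the other tuples, the expected measure of the set where $g\neq f_H$ is bounded by the probability above. So some choice of the $x_i$ works.
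\end{proof}

The second consequence is a simple version of the spanning path theorem of~\cite{CW}.

\begin{lemma}\label{lem:path}
The vertices of $H$ can be ordered as $v_1,\dots,v_n$ so that $\sum_{i<n}\dist(v_i,v_{i+1})=O(n^{1-1/d})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cover}, among any $i\ge2$ vertices there are two at distance $O(i^{-1/d})$. Join two such vertices, discard one of them, and repeat. This builds a spanning tree of total length $O(n^{1-1/d})$. By the triangle inequality, a depth-first order of the tree has at most twice this length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $N_0=\lceil K\eps^{-1/k}\rceil$ and $N=\min\{n,N_0\}$, so that $N\ge K$. Put $\theta=(C')^{-1/d}$, and note that $N_0^{-1/d}\le\theta\eps\eta$. Apply Lemma~\ref{lem:step}. If $N=n$ then $g=f_H$, so in either case $g$ differs from $f_H$ on a set of measure $O(\theta\eps\eta)$.

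The shatter function of the $k$-graph induced on $\{x_1,\dots,x_N\}$ is at most $\pi_H$. Apply Lemma~\ref{lem:path} to this $k$-graph, with its own distance, and renumber the $x_i$ and $A_i$ in the resulting order. Regard $g$ as a function on the grid $[N]^k$. Call two neighboring grid points a \emph{jump} if $g$ takes different values on them. Then the number of jumps is
$$O(N^{k-1}\cdot N^{1-1/d})=O(N^{k-1/d}).$$

List the vertices of $A_1$, then those of $A_2$, and so on. Cut this list into $K$ intervals forming an equipartition $\PP$. The sets $A_i$ that meet a given part have consecutive indices, so each tuple of parts corresponds to a box in $[N]^k$. If $g$ is not constant on the tuple, then the box contains a jump. Each $A_i$ meets at most two parts, so each jump lies in at most $2^k$ boxes. Hence the tuples on which $g$ is not constant have total measure
$$O\!\left(\frac{N^{k-1/d}}{K^k}\right)=O\!\left(\frac{N_0^k}{K^k}\,N_0^{-1/d}\right)=O(\theta\eta).$$

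If any other tuple is not $\eps$-homogeneous, then $g$ differs from $f_H$ on at least an $\eps$ fraction of it. These tuples also have total measure $O(\theta\eta)$. Taking $C'$ large completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

The construction of Section 2 forces the parts of $Y$ to be very fine, and this costs a constant in the exponent. To avoid the loss we now let all $k$ entries of an edge play the same role.

Fix a multiple $r$ of $k$ with $r\ge3k$ and $d(2k+3)/r<\gamma/2$. Set
$$a=2r-2k-2,\qquad L=d(a-1),\qquad\lambda=\frac1{4L},\qquad\eps=B^{-r},\qquad J=B^{r/k-2}.$$
We choose a large constant $D$, then a much larger constant $\Delta$, and then let $B$ tend to infinity. The constants $c_1,C_1,C_2,C_3$ below depend only on $k$ and $L$. Implicit constants may also depend on $D$ and $\Delta$.

The \emph{levels} are the integers $l$ with $r-1\le l\le L$. A level is \emph{coarse} if $l\le a$, and \emph{fine} otherwise. Put
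$$N_l=B^l,\qquad p_l=DB^{-\min\{l,a\}},\qquad M_l=N_l/J.$$
Then every level satisfies
\begin{equation}\label{eq:param}
p_lN_l\ge D,\qquad p_lJ^k\ge B^{2-r},\qquad p_l\le DB^{1-r}.
\end{equation}

Let $V=X=[B]^L\times[s]$. For each level $l$, independently, take a random $k$-graph on the set of $l$-clusters in which every $k$-set is an edge with probability $p_l$. If $l$ is coarse, delete all edges containing a $(k-1)$-set that lies in more than $\Delta$ edges. Call the result $\Gamma_l$. A set of $k$ vertices is an edge of $H$ if, for some level $l$, their $l$-clusters are distinct and form an edge of $\Gamma_l$.

\begin{lemma}\label{lem:shatter}
With probability $1-o(1)$ we have $\pi_H(m)=O(m^d)$ for all $m\geq 1$.
\end{lemma}

\begin{proof}
Let $\cS$ be a family of at most $m$ sets of $k-1$ vertices. Let $\cS_l$ be the family of $(k-1)$-sets of $l$-clusters that are images of members of $\cS$. A \emph{hit} of $v$ at level $l$ is a set $\sigma\in\cS_l$ such that $\sigma\cup\{c_l(v)\}$ is an edge of $\Gamma_l$. The trace of $v$ on $\cS$ is determined by its hits. Moreover, $c_l(v)$ determines the hits of $v$ at all levels up to $l$.

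At a coarse level at most $\Delta m$ clusters have a hit. The coarse hits of $v$ are determined by its cluster at the last coarse level where it has a hit, so there are at most $1+L\Delta m$ possibilities for them. Hence the vertices with fewer than $d$ fine hits have at most $(1+L\Delta m)(1+Lm)^{d-1}=O(m^d)$ traces.

For any other vertex, consider its last $d$ hits in order of level. They lie at fine levels $l_1<\dots<l_h$, with multiplicities $t_1,\dots,t_h\ge1$ summing to $d$. Call these data the \emph{type} of the vertex. There are $O(1)$ types, and we fix one. Put $l_0=0$ and $\CC_0=\{V\}$. Let $\CC_i$ be the set of $l_i$-clusters that lie in a member of $\CC_{i-1}$ and have at least $t_i$ hits at level $l_i$. A vertex of our type lies in a member of $\CC_i$ for each $i\in[h]$, and its trace is determined by this member together with its later hits. So for every $i\in[h]$ the vertices of our type have at most
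\begin{equation}\label{eq:type}
|\CC_i|\,m^{t_{i+1}+\dots+t_h}
\end{equation}
traces.

Condition on the levels below $l_i$, and set aside the at most $km$ clusters occurring in members of $\cS_{l_i}$. The remaining clusters inside members of $\CC_{i-1}$ belong to $\CC_i$ independently, each with probability at most $(mDB^{-a})^{t_i}$. Let $C_1=kL+1$. By~\eqref{eq:tail}, except with probability $B^{-C_1m}$,
\begin{equation}\label{eq:Ci}
|\CC_i|\le\max\left\{2(k+C_1)m,\ \ 6B\,|\CC_{i-1}|\,B^{l_i-l_{i-1}}(mDB^{-a})^{t_i}\right\}.
\end{equation}
Everything depends on $\cS$ only through $\cS_L$, for which there are at most $B^{kLm}$ choices. Thus with probability $1-o(1)$ the bound~\eqref{eq:Ci} holds for all $m$, all $\cS$, all types and all $i$.

If $|\CC_i|\le2(k+C_1)m$ for some $i\in[h]$, then~\eqref{eq:type} is $O(m^d)$, because $t_1\ge1$. Otherwise $|\CC_i|$ is at most the second term of~\eqref{eq:Ci} for every $i$, and
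$$|\CC_h|\le(6B)^dB^L(mDB^{-a})^d=(6Dm)^d.$$
In this case we use~\eqref{eq:type} with $i=h$.
\end{proof}

Next we record how the edges of $\Gamma_l$ are distributed. Given maps $\phi_1,\dots,\phi_k$ from the $l$-clusters to $\{0,1,\dots,M_l\}$ and a set $\RR\subseteq[M_l]^k$, let $Z(\phi,\RR)$ be the set of $k$-tuples of $l$-clusters that $\phi_1\times\dots\times\phi_k$ maps into $\RR$.

\begin{lemma}\label{lem:random}
With probability at least $1/2-o(1)$ the following hold at every level $l$.
\begin{itemize}
\item[(i)] $\Gamma_l$ has at most $p_lN_l^k$ edges, and every set of at least $\lambda N_l$ clusters spans at least $c_1p_lN_l^k$ edges, where $c_1=\lambda^k/(8\cdot k!)$.
\item[(ii)] For all $\phi$ and $\RR$, the number of edges of $\Gamma_l$ that have an ordering in $Z=Z(\phi,\RR)$ is at most
$3Bp_l|Z|+C_2(N_l+|\RR|)$, where $C_2=2kL+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the subscript $l$. The upper bound in (i) follows from Chernoff's inequality. Before the deletion, a set of at least $\lambda N$ clusters spans in expectation at least $4c_1pN^k\ge4c_1DN$ edges. If $D$ is large, then Chernoff's inequality and a union bound over $2^N$ sets show that with probability $1-o(1)$ each of them spans at least $2c_1pN^k$ edges. At a coarse level $pN=D$, so by Markov's inequality a given edge is deleted with probability at most $kD/\Delta$. If $\Delta$ is large, then with probability at least $1/2$ no level loses more than $c_1pN^k$ edges. This proves (i).

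There are at most $(M+1)^{kN}M^{kb}\le B^{2kL(N+b)}$ choices of $\phi$ and $\RR$ with $|\RR|=b$. By~\eqref{eq:tail}, each of them violates (ii) with probability at most $B^{-C_2(N+b)}$. Summing over $b$ gives $o(1)$.
\end{proof}

Fix $H$ satisfying Lemmas~\ref{lem:shatter} and~\ref{lem:random}. By (i) and~\eqref{eq:param} we have $\rho(H)=O(B^{1-r})$. Let $E_l\subseteq V^k$ be the set of tuples whose $l$-clusters form an edge of $\Gamma_l$.

The following lemma says that parts which are spread over many clusters cannot gather much of $E_l$ into a few tuples. There may be far more parts than $l$-clusters, so a direct union bound is not available. We first reduce the number of parts by correlated sampling, in the manner of Kleinberg and Tardos~\cite{KT}.

\begin{lemma}\label{lem:spread}
Let $\PP$ be any partition of $V$, let $l$ be a level, and let $U$ be a union of sets $P\cap c$, where $P\in\PP$ and $c$ is an $l$-cluster with $|P\cap c|\le|P|/J$. Let $\BB$ be a set of $k$-tuples of parts of total measure $\beta$. Then the measure $w$ of the set of elements of $E_l\cap U^k$ lying in members of $\BB$ satisfies
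$$w\le C_3\,p_l\left(B\beta+\frac1D+B^{r-2}\beta\right).$$
\end{lemma}

\begin{proof}
Again we omit the subscript $l$. Independently for all $i\in[k]$ and $b\in[M]$, choose a part $P_{i,b}$, where $P$ has probability $|P|/|V|$. Then form a set $S_{i,b}$ by including each $l$-cluster $c$ independently with probability $J|P_{i,b}\cap c\cap U|/|P_{i,b}|$, which is at most $1$. Let $\phi_i(c)$ be the least $b$ with $c\in S_{i,b}$, and let $\phi_i(c)=0$ if there is none. Define
$$\RR=\{(b_1,\dots,b_k):(P_{1,b_1},\dots,P_{k,b_k})\in\BB\},\qquad Z=Z(\phi,\RR).$$
Given the chosen parts, the sets $S_{i,b}$ are independent and have expected size at most $J$. Therefore
$$\Ex|\RR|=\beta M^k,\qquad\Ex|Z|\le\beta M^kJ^k=\beta N^k.$$

For a cluster $c$ and a part $P$ we have
$$\Pr[P_{i,b}=P\text{ and }c\in S_{i,b}]=\frac{J|P\cap c\cap U|}{|V|}=\frac1M\cdot\frac{|P\cap c\cap U|}{|c|}.$$
In particular $\Pr[c\in S_{i,b}]\le1/M$. Since $\sum_{b=1}^M(1-1/M)^{b-1}/M\ge1/2$, it follows that
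$$\Pr[\phi_i(c)\ne0\text{ and }P_{i,\phi_i(c)}=P]\ge\frac{|P\cap c\cap U|}{2|c|}.$$
The experiments for different $i$ are independent. Hence the expected number of ordered edges of $\Gamma_l$ in $Z$ is at least $2^{-k}wN^k$. Taking expectations in Lemma~\ref{lem:random}(ii) gives
$$2^{-k}wN^k\le k!\left(3Bp\beta N^k+C_2N+C_2\beta N^k/J^k\right).$$
Divide by $N^k$ and apply~\eqref{eq:param}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\PP$ is an $\eps$-homogeneous partition of $H$ with at most $B^L/(4J)$ parts. Let $\BB$ be the set of tuples of parts of density at least $\eps$. By~\eqref{eq:heavy} its measure is $\beta=O(B^{1-r})$.

For each vertex $v$ given by Lemma~\ref{lem:level}, consider the least level $l$ with $\mu_l(v)\le1/J$. If $l>r-1$, then $\mu_l(v)\ge1/(JB^2)=\eps^{1/k}$. Fix a level $l$ that arises in this way for at least $|V|/(2L)=2\lambda|V|$ vertices, and put
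$$U=\begin{cases}\{v:\mu_l(v)\le1/J\}&\text{if }l=r-1,\\ \{v:\eps^{1/k}\le\mu_l(v)\le1/J\}&\text{if }l>r-1.\end{cases}$$
At least $\lambda N_l$ of the $l$-clusters have at least a $\lambda$ fraction of their vertices in $U$. By Lemma~\ref{lem:random}(i), the set $E_l\cap U^k$ has measure at least $c_1\lambda^kp_l$.

We claim that most of this set lies in members of $\BB$. If $l>r-1$ and $(v_1,\dots,v_k)\in E_l\cap U^k$, then $f_H=1$ on the product of the clusters $c_l(v_i)$. So $(P(v_1),\dots,P(v_k))$ has density at least $\prod_i\mu_l(v_i)\ge\eps$, and belongs to $\BB$. If $l=r-1$, then the elements of $E_l$ outside the members of $\BB$ have measure at most $\eps=p_l/(DB)$.

In both cases Lemma~\ref{lem:spread} yields
$$\frac{c_1\lambda^k}{2}\le\frac{w}{p_l}\le\frac{C_3}{D}+O(1/B).$$
This is false when $D$ and then $B$ are large.

Hence every $\eps$-homogeneous partition has more than $B^{L-r/k+2}/4$ parts. By the choice of $r$,
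$$\frac{L-r/k+2}{r}\ge2d-\frac1k-\frac{d(2k+3)}r>2d-\frac1k-\frac\gamma2 .$$
For an arbitrary small $\eps$ we take $B=\lfloor\eps^{-1/r}\rfloor$, as before.
\end{proof}

\section{Concluding remarks}

\noindent{\bf 1.} For an integer $d\geq 1$, consider the infimum of the numbers $\kappa$ such that every class of $k$-graphs with shatter function $O(m^d)$ has $\eps$-homogeneous partitions with $O(\eps^{-\kappa})$ parts. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that it equals $2d-1/k$, with or without the requirement of equal parts. For $d=1$ one applies Theorem~\ref{thm:upper} with exponents tending to $1$. The constant $C$ in Theorem~\ref{thm:lower} depends on $\gamma$, and we do not know whether Theorem~\ref{thm:upper} is sharp up to a constant factor.

\vskip10pt
\noindent{\bf 2.} For graphs of VC-dimension $d\ge2$ we have placed the exponent between $2d-O(\log d)$ and $2d-1/2$, but we have not found its exact value. The logarithmic term arises only in Lemma~\ref{lem:dim}. It would be interesting to know whether an algebraic choice of the layers can replace it by a constant.

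\vskip10pt
\noindent{\bf 3.} By Lemma~\ref{lem:step}, $O(\eps^{-d})$ steps suffice to approximate $H$ within $\eps$ in the $L^1$ norm, which is the kind of approximation used in~\cite{HN}. For semialgebraic hypergraphs of bounded complexity in $\mathbb R^d$, Tidor and Yu~\cite{TY} showed that $O(\eps^{-d})$ parts even suffice to make all but an $\eps$-fraction of the tuples complete or empty. Theorem~\ref{thm:lower} shows that a bound of this strength cannot be deduced from the shatter function alone, even if densities within $\eps$ of $0$ and $1$ are allowed.

\end{document}
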